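\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\Xbar}{\overline{X}}
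\newcommand{\Gbar}{\overline{G}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\hh}{\hat{h}}

\title[Singular intersections without Zilber--Pink]{Singular intersections in semiabelian varieties without Zilber--Pink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ccal$ be an irreducible curve in a semiabelian variety $\Gcal$ over $\Qbar$, lying in no proper algebraic subgroup. For split $\Gcal$, Ballini, Capuano and Ottolini showed that $\Ccal$ is tangent to proper algebraic subgroups at only finitely many points, relying on the Zilber--Pink conjecture for curves. We give a short proof whose only deep inputs are the classical finiteness theorems of Faltings and of Siegel--Lang for curves. The proof does not require $\Gcal$ to be split.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Ccal$ be an irreducible curve in a semiabelian variety over $\Qbar$, lying in no proper algebraic subgroup. According to the Zilber--Pink conjecture, only finitely many of its points belong to algebraic subgroups of codimension at least two. Following the work of Bombieri, Masser and Zannier \cite{BMZ99}, this was established by Maurin \cite{Mau08} for tori, by Habegger and Pila \cite{HP16} for abelian varieties and, building on both cases, by Barroero, K\"uhne and Schmidt \cite{BKS23} in general. See \cite{DO26} for the extension to $\CC$ and for recent developments.

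\medskip

Subgroups of codimension one usually cut out infinitely many points of $\Ccal$, but almost all of these intersections should be transverse. March\'e and Maurin \cite{MM23} proved this in $\Gm^2$, and analogues for elliptic schemes are due to Corvaja, Demeio, Masser and Zannier \cite{CDMZ22} and to Ulmer and Urz\'ua \cite{UU22}. Recently Ballini, Capuano and Ottolini \cite[Theorem 1.1]{BCO26} settled the case of split semiabelian varieties, and asked about the non-split ones. The purpose of this paper is to give a simpler proof of their theorem. The non-split case comes with it.

\begin{thm}\label{thm:semiab}
Let $\Gcal$ be a semiabelian variety and $\Ccal\subseteq\Gcal$ an irreducible curve, both defined over $\Qbar$. Suppose that no proper algebraic subgroup of $\Gcal$ contains $\Ccal$. Then there are only finitely many $P\in\Ccal$ for which some proper algebraic subgroup $H$ of $\Gcal$ satisfies:
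\begin{enumerate}
\item $P\in H$;
\item $T_P\Ccal\subseteq T_PH$.
\end{enumerate}
\end{thm}

The proof in \cite{BCO26} appeals twice to the Zilber--Pink conjecture for curves: once through \cite{BKS23}, and once through the theorems of Maurin, R\'emond, Viada and Galateau for powers of $\Gm$ and of an elliptic curve. It also uses the bounded height theorems of \cite{BMZ99,Via03} and Masser's estimates for relation lattices \cite{Mas88}. None of these results is used here. Besides textbook facts on heights and line bundles, we need only the following.

\begin{thm}[Lang \cite{Lan60}, Faltings \cite{Fal83}]\label{thm:FL}
In a torus or an abelian variety over $\Qbar$, an irreducible closed curve which is not a coset has finite intersection with every finitely generated subgroup.
\end{thm}

Throughout, a \emph{coset} is a translate of an algebraic subgroup. For tori, Theorem \ref{thm:FL} is a consequence of Siegel's theorem on $S$-integral points; for abelian varieties it is the Mordell conjecture. Some input of this depth is to be expected: we show in Section \ref{sec:application} that the split case of Theorem \ref{thm:semiab} already implies finiteness for the $S$-unit equation over $\Q$, and the Mordell conjecture over $\Q$ for curves in the square of an elliptic curve.

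\medskip

To prove Theorem \ref{thm:semiab}, we map the curve to a torus or an abelian variety and attach to a point $P$ the algebraic subgroup $H_P$ generated by the differences of its Galois conjugates. Differences are insensitive to translation, so curves lying in a coset need no separate treatment. Tangency bounds the degree of $P$, and there are two cases.

If $H_P$ has codimension one, Dirichlet's box principle gives an equation for it of size polynomial in the height of $P$. Tangency bounds that height by the logarithm of this size, so the height is bounded. If $H_P$ has codimension at least two for infinitely many $P$, a height inequality forces the pairs of conjugate points onto finitely many curves. In a quotient of dimension at least two, a fixed multiple of $P$ then equals the trace of $P$ plus a constant, and this contradicts Theorem \ref{thm:FL}.

\medskip

Several of these ideas come from earlier work. The degree bound is due to \cite{MM23} and \cite[Proposition 5.1]{BCO26}. Playing a logarithmic height bound against a small relation is the idea of \cite[Sections 7 and 8]{BCO26}; we obtain the two estimates from a norm computation and from the box principle. Passing to differences of conjugates on an auxiliary surface is the strategy of \cite{BMZ06,BHMZ10}, also used in \cite{BKS23}. Our height inequality is an easy case of Habegger's method \cite{Hab09a,Hab09b}, which combines compactness with Siu's criterion, and we estimate degrees by integrating Chern forms, as K\"uhne does in \cite{Kuh20}. What we add is the observation that, once the degree is bounded, these tools lead directly to Theorem \ref{thm:FL}, by one argument for tori and abelian varieties and with no induction.

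\subsection*{AI statement}
This paper, including its proofs, was written by an AI system.

\section{Reduction steps}\label{sec:reduction}

In this section we replace $\Gcal$ by a torus or a Jacobian. Groups are written additively, except in explicit formulas for $\Gm$. It suffices to consider points of the smooth locus $X$ of $\Ccal$. Let $\Xbar$ be the smooth completion of $X$, let $J$ be its Jacobian, and let $A$ be the maximal abelian quotient of $\Gcal$. The groups $\Lambda=\Hom(\Gcal,\Gm)$, $\Hom(\Gcal,A)=\End(A)$ and $\End(J)$ are finitely generated. We can therefore fix a number field $K$ over which all these varieties and homomorphisms are defined, together with the points of $\Xbar\setminus X$ and one point of $X$. Degrees and conjugates of points are taken over $K$.

Let $P\in X$ and $H$ be as in Theorem \ref{thm:semiab}. The non-trivial semiabelian variety $\Gcal/H$ either is a torus or has a non-zero abelian quotient. Such a quotient is also a quotient of $A$, so it is isogenous to an abelian subvariety of $A$. Hence there is a non-zero homomorphism $\varphi$ from $\Gcal$ to $\Gm$ or to $A$ with $H\subseteq\ker\varphi$. As $\varphi(P)=0$ and $\Ccal\not\subseteq\ker\varphi$, the map $\varphi|_X$ is non-constant, and $P$ is algebraic. Moreover,
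\begin{equation}\label{eq:phi}
\diff(\varphi|_X)_P=0\qquad\text{and}\qquad\varphi(P')=0\ \text{ for every conjugate $P'$ of $P$}.
\end{equation}
We now define a group $G$, a morphism $f:X\to G$ and a finitely generated group $\Gamma\subseteq G(K)$ containing the trace $\sum_{P'}f(P')$.

\begin{enumerate}
\item If $\varphi$ maps to $A$, we take $G=J$, an Abel--Jacobi map $f$ defined over $K$, and the Mordell--Weil group $\Gamma=J(K)$.

\item If $\varphi\in\Lambda$, let $T\subseteq\Xbar\setminus X$ be the support of the divisor of $\varphi|_X$. The divisors of elements of $\Lambda$ which are supported in $T$ form a subgroup of $\Z^T$. Choose $u_1,\dots,u_g\in\Lambda$, depending only on $T$, whose divisors are a basis of it. We take $G=\Gm^g$ and $f=(u_1,\dots,u_g)$.

To define $\Gamma$, fix a finite set $S$ of places such that $\Xbar$ has a smooth projective model over $\Ocal_{K,S}$ on which the points of $\Xbar\setminus X$ extend to disjoint sections, and the divisors of a set of generators of $\Lambda$ have no vertical components. For $u\in\Lambda$ and a finite place $v$ of $K(P)$ not above $S$, we have
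\[
v(u(P))=\sum_{Q\in\Xbar\setminus X}\ord_Q(u)\,i_v(P,Q),
\]
where $i_v$ is the intersection multiplicity of sections at $v$. At most one $i_v(P,Q)$ is non-zero. Since $v(\varphi(P))=0$, it follows that $i_v(P,Q)=0$ for all $Q\in T$, and so $v(u_i(P))=0$ for all $i$. The norms of the $u_i(P)$ are thus $S$-units, and we take $\Gamma=(\Ocal_{K,S}^\times)^g$.
\end{enumerate}

Only finitely many triples $(G,f,\Gamma)$ occur as $P$ varies. In both cases $f(X)$ lies in no proper coset, and $\varphi|_X$ differs by a constant from $\alpha\circ f$ for some non-zero homomorphism $\alpha$ defined on $G$. By \eqref{eq:phi}, condition (a) below holds with the subgroup $\ker\alpha$. Theorem \ref{thm:semiab} is therefore reduced to the next statement.

\begin{thm}\label{thm:main}
Let $G$ be a power of $\Gm$ or an abelian variety, defined with all its endomorphisms over a number field $K$. Let $X$ be a smooth geometrically irreducible curve over $K$, let $f:X\to G$ be a $K$-morphism whose image lies in no proper coset, and let $\Gamma\subseteq G(K)$ be a finitely generated group. Then only finitely many $P\in X(\Qbar)$ satisfy both of the following conditions, in which $P'$ runs over the conjugates of $P$:
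\begin{enumerate}
\item[(a)] some proper algebraic subgroup $H$ of $G$ contains all the points $f(P)-f(P')$, and $\Lie H$ contains the image of $\diff f_P$;
\item[(b)] $\sum_{P'}f(P')\in\Gamma$.
\end{enumerate}
\end{thm}

Here and below we fix an embedding $\Qbar\subset\CC$, and identify all tangent spaces of $G(\CC)$ with $\gfr=\Lie G(\CC)$ by translation. We keep the notation of Theorem \ref{thm:main} until the end of Section \ref{sec:proof}, and we put
\[
\delta:X\times X\to G,\qquad\delta(P,Q)=f(P)-f(Q).
\]

\section{Subgroups, cosets and heights}\label{sec:structure}

This section collects standard material; see \cite{BL04} for abelian varieties and \cite{BG06} for heights.

\subsection{Subgroups and cosets}

\begin{lemma}\label{lem:span}
Let $u:Z\to G$ be a morphism from a smooth irreducible curve over $\Qbar$. If a subspace $V\subseteq\gfr$ contains the image of $\diff u_z$ for all $z\in Z(\CC)$, then $u(Z)$ lies in a coset of a connected algebraic subgroup whose Lie algebra is contained in $V$. In particular, the images of the maps $\diff f_P$, $P\in X(\CC)$, span $\gfr$.
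\end{lemma}

\begin{proof}
Consider the maps $Z^{2r}\to G$ given by $\sum_{i=1}^r(u(z_i)-u(z_i'))$. The closures of their images form an increasing chain of irreducible varieties, which stabilizes at a connected algebraic subgroup. A coset of this subgroup contains $u(Z)$. By generic smoothness its Lie algebra is the image of the differential of one of these maps at some point, and so lies in $V$.
\end{proof}

If $G=\Gm^g$, let $\Gbar=(\PP^1)^g$, $L=\Ocal(1,\dots,1)$ and $k=1$, and give $\gfr=\CC^g$ the standard Hermitian form. If $G$ is an abelian variety, let $\Gbar=G$, let $L$ be a symmetric ample line bundle, let $k=2$, and give $\gfr$ the Hermitian form of $L$.

We identify endomorphisms of $G$ with their differentials. Since they preserve the periods, $\End(G)$ is discrete in $\End_\CC(\gfr)$. It is thus a lattice in its real span $\End(G)_\R$, on which we use the operator norm $|\cdot|$. For an algebraic subgroup $H$, the orthogonal projector of $\gfr$ with kernel $\Lie H$ lies in $\End(G)_\Q$. For tori this holds because $\Lie H$ is defined over $\Q$, and for abelian varieties it is Poincar\'e's reducibility theorem \cite[Section 5.3]{BL04}. A positive integer multiple of this projector is an endomorphism vanishing on $H$.

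For $P\in X(\Qbar)$, let $H_P$ be the smallest algebraic subgroup containing $\delta(P,P')$ for all conjugates $P'$ of $P$, and let $e_P$ be the projector with kernel $\Lie H_P$. Its rank is $\codim H_P$, and $|e_P|=1$ unless $H_P=G$.

\subsection{Heights}

Let $h$ be the absolute logarithmic Weil height. Fix a non-constant $x\in K(X)$ and put $h_X(P)=1+h(x(P))$. On $G(\Qbar)$, let $\hh$ be the sum of the heights of the coordinates in the toric case, and the N\'eron--Tate height of $L$ in the abelian case. In both cases $\hh$ is a height attached to $L$, and $\hh^{1/k}$ is a norm on the $\Q$-vector space $G(\Qbar)/G_{\mathrm{tors}}$. Constants implied by $\ll$ may depend on $K$, $f$ and the choices made in this section.

\begin{lemma}\label{lem:upper}
For all conjugate points $P,P'\in X(\Qbar)$, all $\psi\in\End(G)$ and all $q\in\Z$,
\[
\hh\big(\psi\,\delta(P,P')\big)\ll|\psi-qe_P|^k\,h_X(P).
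\]
\end{lemma}

\begin{proof}
Modulo torsion, $e_P$ kills $\delta(P,P')$, so we may replace $\psi$ by $\beta=\psi-qe_P$ on the left. Expanding $\beta$ in a basis of $\End(G)$ gives $\hh(\beta z)\ll|\beta|^k\hh(z)$ for all $z$. Finally $\hh(f(P))\ll h_X(P)$, because $x^*\Ocal(1)$ is ample on $\Xbar$, and $h_X(P')=h_X(P)$.
\end{proof}

\section{Proof for \texorpdfstring{$H_P$}{HP} of codimension one}\label{sec:codim1}

Tangency enters the proof only through the following lemma.

\begin{lemma}\label{lem:tangent}
There is a constant $D_0$ such that, if $P\in X(\Qbar)$ and $\psi\circ\diff f_P=0$ for a non-zero $\psi\in\End(G)$, then
\[
[K(P):K]\le D_0\qquad\text{and}\qquad h_X(P)\ll\log(2+|\psi|).
\]
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_g$ be a $K$-basis of the invariant $1$-forms on $G$. Clearing denominators, write $f^*\omega_i=y_i\eta$, with $\eta$ a rational $1$-form on $X$ and $y_i\in K(X)$ integral over $K[x]$. The $y_i$ are linearly independent by Lemma \ref{lem:span}, and the norm
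\[
R(a_1,\dots,a_g,x)=\mathrm{N}_{K(X)/K(x)}(a_1y_1+\dots+a_gy_g)
\]
is a fixed polynomial over $K$ in $a_1,\dots,a_g,x$. We may disregard the finitely many $P$ which are poles of $x$, or zeros or poles of $\eta$.

Choose $j$ such that $\psi^*\omega_j=\sum a_i\omega_i$ is non-zero. The $a_i\in K$ are linear forms in the integer coordinates of $\psi$, so $h(a_i)\ll\log(2+|\psi|)$. The function $y=\sum a_iy_i$ is non-zero, vanishes at $P$, and divides its norm in the integral closure of $K[x]$. Hence $x(P)$ is a root of the non-zero polynomial $R(a_1,\dots,a_g,\cdot)$, which has bounded degree and coefficients in $K$ of height $\ll\log(2+|\psi|)$. Both bounds follow.
\end{proof}

Taking for $\psi$ a multiple of the projector with kernel $\Lie H$, we see that every point satisfying (a) has degree at most $D_0$.

\begin{prop}\label{prop:codim1}
Only finitely many points $P$ with $\codim H_P=1$ satisfy \textup{(a)}.
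\end{prop}

\begin{proof}
For such a point $H_P\subseteq H\ne G$, so $\Lie H_P=\Lie H$ contains the image of $\diff f_P$. By Northcott's theorem there is $\varepsilon>0$ such that every point of $G$ of degree at most $D_0^2$ with $\hh<\varepsilon$ is torsion.

Let $m$ be the rank of $\End(G)$. For every integer $M\ge1$, Dirichlet's theorem on simultaneous approximation gives $\psi\in\End(G)$ and an integer $q$ with
\[
1\le q\le M^m,\qquad|\psi-qe_P|\ll1/M.
\]
Take $M=\lceil c\,h_X(P)\rceil$, with $c$ large and independent of $P$. Then $|\psi-qe_P|<1$, so that $0<|\psi|<M^m+1$, and by Lemma \ref{lem:upper} all the points $\psi\,\delta(P,P')$ have height less than $\varepsilon$. They have degree at most $D_0^2$, so they are torsion. Thus a positive multiple of $\psi$ vanishes on $H_P$, and $\psi\circ\diff f_P=0$. Lemma \ref{lem:tangent} now gives
\[
h_X(P)\ll\log(3+M^m)\ll1+\log h_X(P).
\]
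So $P$ has bounded height and bounded degree, and Northcott's theorem applies.
\end{proof}

\section{A lower bound for the height}\label{sec:lower}

Fix $e\in\End(G)_\R$. For each integer $N\ge1$, let $\psi_N\in\End(G)$ be a lattice point nearest to $Ne$, so that $|\psi_N-Ne|\ll1$.

\begin{prop}\label{prop:lower}
Let $Z\subseteq X\times X$ be an irreducible closed subvariety over $\Qbar$ of dimension $d\in\{1,2\}$. Suppose that $e\circ\diff\delta_z$ is injective on $T_zZ$ for some smooth point $z\in Z(\CC)$. Then there is $c>0$ with the following property: for every large $N$ there are a dense Zariski open set $U_N\subseteq Z$ and a constant $c_N$ such that
\[
\hh\big(\psi_N\,\delta(P,Q)\big)\ge cN^k\,h_X(P)-c_N\qquad\text{for all }(P,Q)\in U_N(\Qbar).
\]
\end{prop}

We recall Siu's criterion, which for curves and surfaces is a consequence of the Riemann--Roch theorem.

\begin{prop}[{\cite[Theorem 2.2.15]{Laz04}}]\label{prop:siu}
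Let $\Lcal$ and $\Mcal$ be nef line bundles on an irreducible projective variety of dimension $d$, and let $s$ be a positive integer. If $(\Lcal^d)>sd\,(\Lcal^{d-1}\cdot\Mcal)$, then some positive power of $\Lcal\otimes\Mcal^{-s}$ has a non-zero section.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Implied constants may now depend on $Z$ and $e$, but not on $N$. Let $F=\psi_N\circ\delta|_Z$, and let $Y$ be the closure of the graph of $F$ in $\Xbar\times\Xbar\times\Gbar$. On $Y$, let $\Lcal$ be the pull-back of $L$, and let $\Mcal$ be the pull-back of $x^*\Ocal(1)$ from the first factor. Both are nef. It is enough to prove that, for large $N$,
\begin{equation}\label{eq:degrees}
(\Lcal^{d-1}\cdot\Mcal)\ll N^{k(d-1)}\qquad\text{and}\qquad(\Lcal^d)\gg N^{kd}.
\end{equation}
Indeed, Proposition \ref{prop:siu} then applies with some $s\gg N^k$. The function $\hh(F(P,Q))-s\,h_X(P)$ is a height attached to $\Lcal\otimes\Mcal^{-s}$, so it is bounded below outside the zeros of the resulting section.

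The first bound in \eqref{eq:degrees} is clear for $d=1$, since $\deg\Mcal$ does not depend on $N$. For $d=2$, the fibre of the first projection $Y\to\Xbar$ over a general point $P$ is the closure of the graph of $Q\mapsto\psi_Nf(P)-\psi_Nf(Q)$. Translations and inversion preserve the numerical class of $L$, so
\[
(\Lcal\cdot\Mcal)=\deg(x)\cdot\deg_{\Xbar}(\psi_N\circ f)^*L.
\]
In the abelian case the last degree is a quadratic form in $\psi_N$. In the toric case it is the sum of the degrees of $g$ monomials in the coordinates of $f$, with exponents $\ll N$. In both cases it is $\ll N^k$.

For the second bound, let $\mu$ be the translation-invariant form representing $c_1(L)$ in the abelian case, and let $\mu=\sum_i\diff\log|t_i|\wedge\diff\arg t_i$ in the toric case, where the $t_i$ are the coordinates. It is an invariant positive $(1,1)$-form on $G(\CC)$. Fix a relatively compact open neighbourhood $\Delta$ of $z$ in $Z^{\mathrm{sm}}(\CC)$. On $\Delta$, the differential $N^{-1}\diff F$ converges uniformly to $e\circ\diff\delta$, which is injective at $z$. Hence, for large $N$,
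\[
\int_\Delta F^*\mu^d\gg N^{2d}.
\]
On the other hand, every smooth semipositive form $\nu$ on $\Gbar(\CC)$ representing $c_1(L)$ satisfies
\[
(\Lcal^d)=\int_{Z^{\mathrm{sm}}(\CC)}F^*\nu^d\ge\int_\Delta F^*\nu^d.
\]
In the abelian case we conclude by taking $\nu=\mu$. In the toric case, $\big|\log|t_i|\big|\le rN$ on $F(\Delta)$ for some $r>0$ independent of $N$. The annulus $\big|\log|t|\big|\le rN$ has area $4\pi rN$ for the form $\diff\log|t|\wedge\diff\arg t$. So there is a smooth non-negative $2$-form on $\PP^1(\CC)$ of total mass $1$ which equals $(8\pi rN)^{-1}\diff\log|t|\wedge\diff\arg t$ on this annulus. The sum $\nu$ of its $g$ pull-backs to $\Gbar$ represents $c_1(L)$ and equals $(8\pi rN)^{-1}\mu$ on $F(\Delta)$. Therefore $(\Lcal^d)\gg N^{-d}N^{2d}=N^d$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose that infinitely many distinct points $P_1,P_2,\dots$ satisfy (a) and (b). By Section \ref{sec:codim1}, we may assume that they all have the same degree $D$ and that $\codim H_{P_n}\ge2$. By Northcott's theorem, $h_X(P_n)\to\infty$. Let $P_{n,1},\dots,P_{n,D}$ be the conjugates of $P_n$. After passing to a subsequence, we may also assume the following.
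\begin{enumerate}
\item The projectors $e_{P_n}$, which have norm $1$, converge to some $e\in\End(G)_\R$. As the rank of a projector is its trace, $e$ has rank at least $2$.
\item For each $j$, the pairs $(P_n,P_{n,j})$ lie in an irreducible closed subvariety $Z_j\subseteq X\times X$ of positive dimension, and every proper closed subset of $Z_j$ contains only finitely many of them. For this, treat one $j$ at a time and take a minimal closed set containing infinitely many of the pairs.
\end{enumerate}

Let $\psi_N$ be attached to $e$ as in Section \ref{sec:lower}. Lemma \ref{lem:upper} with $q=N$ gives
\[
\limsup_{n\to\infty}\frac{\hh\big(\psi_N\,\delta(P_n,P_{n,j})\big)}{h_X(P_n)}\ll|\psi_N-Ne|^k\ll1,
\]
uniformly in $N$. If Proposition \ref{prop:lower} applied to $Z_j$, the left-hand side would be at least $cN^k$ for all large $N$. Hence $e\circ\diff\delta$ is not injective on $T_zZ_j$ for any smooth point $z$ of $Z_j$.

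By Lemma \ref{lem:span}, the images of the maps $e\circ\diff f_P$ span $e(\gfr)$, which has dimension at least $2$. Two of these images, say at $P$ and $Q$, are therefore distinct lines, and then $e\circ\diff\delta$ is injective on $T_{(P,Q)}(X\times X)$. So $Z_j\ne X\times X$. Thus $Z_j$ is a curve, and $e\circ\diff\delta$ vanishes along its smooth locus. By Lemma \ref{lem:span} again, $\delta(Z_j)$ lies in a coset of a connected algebraic subgroup $G_j$ with $\Lie G_j\subseteq\ker e$.

Let $\pi:G\to G'=G/(G_1+\dots+G_D)$ be the quotient map. Then $\dim G'\ge2$, and the point $b_j=\pi\big(f(P_n)-f(P_{n,j})\big)$ does not depend on $n$. Summing over $j$ and using (b), we obtain
\[
D\,\pi(f(P_n))=\pi\Big(\sum_{j=1}^Df(P_{n,j})\Big)+\sum_{j=1}^Db_j\ \in\ \pi(\Gamma)+\Z\sum_{j=1}^Db_j .
\]
Since $D\pi$ is surjective, the image of $D\pi\circ f$ lies in no proper coset of $G'$. In particular this map has finite fibres, and the closure of its image is a curve which is not a coset. We have found infinitely many points of this curve in a finitely generated group, contrary to Theorem \ref{thm:FL}. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:semiab}. \qed

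\section{An application to rational points}\label{sec:application}

We finish by recovering some cases of Theorem \ref{thm:FL} from the split case of Theorem \ref{thm:semiab}. This plays no role in the proof above, but shows that any proof of Theorem \ref{thm:semiab} also yields these cases.

Let $B$ be $\Gm$ or an elliptic curve over $\Q$, let $\Gamma\subseteq B(\Q)$ be finitely generated, and let $V\subseteq B^2$ be a geometrically irreducible closed curve over $\Q$ which is not a coset. Choose a maximal family $\xi=(\xi_1,\dots,\xi_r)$ in $\Gamma$ which is independent over the ring $\End(B)$ of geometric endomorphisms. Then $\Ccal=V\times\{\xi\}$ lies in no proper algebraic subgroup of $B^{2+r}$.

Let $Q=(Q_1,Q_2)\in\Gamma^2$ be a smooth point of $V$. Its tangent line is defined over $\Q$, so it is killed by the differential of $(z_1,z_2)\mapsto a_1z_1+a_2z_2$ for some integers $a_1,a_2$, not both zero. By maximality of $\xi$, there is a relation
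\[
\beta(a_1Q_1+a_2Q_2)=\beta_1\xi_1+\dots+\beta_r\xi_r
\]
with coefficients in $\End(B)$ and $\beta\ne0$. It defines a proper algebraic subgroup of $B^{2+r}$ which is tangent to $\Ccal$ at $(Q,\xi)$. So Theorem \ref{thm:semiab} implies that $V\cap\Gamma^2$ is finite. For the line $t_1+t_2=1$ in $\Gm^2$, this is the finiteness theorem for the $S$-unit equation over $\Q$. For an elliptic curve $B$ and $\Gamma=B(\Q)$, it says that $V(\Q)$ is finite.

\end{document}
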